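\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rL}{\mathbf L}
\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dE}{\mathbb E}
\newcommand{\dS}{\mathbb S}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\we}{{}^\frown}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title{Countable-section $\varPi^1_2$ non-uniformization\\
by almost disjoint forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write down a lightface $\varPi^1_2$ planar set whose cross-sections
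are at most countable whenever no real is dominating over $\rL$.
A finite-support product of copies of one almost disjoint forcing adds
no dominating real and makes this set non-ROD-uniformizable. This gives
a short proof of a theorem of Kanovei and Lyubetsky without Jensen's
forcing. A supplementary section treats the failure of $\varPi^1_3$
Separation.
\end{abstract}

\section{Introduction}

To uniformize a planar set $P$ is to choose one point in each non-empty
cross-section $P_x=\{y:\ang{x,y}\in P\}$. The question of when this can
be done definably goes back to Luzin. The Novikov--Kondo--Addison theorem
provides such a choice for all $\mathbf\Sigma^1_2$ sets. By contrast,
Levy found a model in which the $\varPi^1_2$ set
$\{\ang{x,y}:y\notin\rL[x]\}$ has no ROD (real-ordinal definable)
uniformization; see \cite[\S\,1]{KL19} for the history. The non-empty
cross-sections of Levy's set are uncountable, which led Kanovei and
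Lyubetsky to the following question.

\begin{question}
Is ROD uniformization provable for those $\varPi^1_2$ sets which have no
uncountable cross-sections?
\end{question}

The negative answer is the main theorem of their paper \cite{KL16}. Our
purpose is to give a simpler proof of it. The additional clause on
$\Eo$-classes corresponds to their later refinement \cite{KL18}. Here
$\Eo$ is equality at all but finitely many places.

\begin{theorem}[Kanovei--Lyubetsky]\label{Tun}
Some generic extension of\/ $\rL$ contains a lightface\/ $\varPi^1_2$ set
$P\subseteq2^\om\times2^\om$ which has at most countable cross-sections
and admits no ROD uniformization. Moreover, each non-empty cross-section
of $P$ is an\/ $\Eo$-class.
\end{theorem}

The earlier proofs known to us use products of variants of Jensen's
perfect-tree forcing \cite{Jen}, with finite support in \cite{KL16} and
countable support in \cite{KL18}. The recent application \cite{KL26}
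relies on the model of \cite{KL16} as well. In these proofs a
cross-section is the set of all reals generic for one of the factors. To
keep it countable, the factors are built by a recursion of length
$\om_1$, with a generic fusion at each step, and a condensation argument
shows that all names of unwanted generic reals have been dealt with.

We obtain countability in a different way. The set $P$ is given in
advance by a formula which mentions no forcing, and its cross-sections
are countable in \emph{every} model with no dominating real over $\rL$
(Section~\ref{set}). The forcing is explicit too, and it adds no
dominating real by compactness (Section~\ref{forc}). One automorphism
then refutes uniformization (Section~\ref{ext}). Besides the basic theory
of forcing, the proof needs only the classical fact that the set of
constructible reals is $\varSigma^1_2$; see \cite[Chapter 25]{Jech}.

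The tools are known, and our contribution is the set $P$ which brings them
together. The factor forcing is a form of the almost disjoint forcing of
Jensen and Solovay \cite{JS}, or of Mathias forcing for an $F_\sigma$
filter. Lemma~\ref{nodom} follows Miller's compactness argument for
eventually different forcing \cite{Mil}; see \cite{Bre,CRZ} for the case
of filters. Lemma~\ref{sec} contains the usual proof that the ideal
$\mathrm{Fin}\times\mathrm{Fin}$ cannot be destroyed without adding a
dominating real; see \cite{Guz}. The automorphism is of Feferman's type
\cite{Fef}, and real parameters are handled by an uncountable product as
in \cite{KL16}. The Jensen-style method yields other things, which we do
not claim: the example in \cite{KL16} has a $\varPi^1_1$ projection, and
the method extends to higher projective levels \cite{KL19}.

The paper \cite{KL16} also reproves an unpublished result of Harrington.
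For completeness, Section~\ref{nonsep} derives it from another explicit
forcing. That section plays no part in the proof of Theorem~\ref{Tun}.

\begin{theorem}[Harrington]\label{Tsep}
Some generic extension of\/ $\rL$ contains disjoint lightface\/
$\varPi^1_3$ sets $X_0,X_1\subseteq2^\om$ which have no disjoint\/
$\mathbf\Sigma^1_3$ supersets. In particular, Separation fails there for
both\/ $\varPi^1_3$ and\/ $\mathbf\Pi^1_3$.
\end{theorem}

\section{Chains, the planar set, and its cross-sections}\label{set}

Let $I$ be the ordinal $\om^2$. It is the union of the \emph{blocks}
$\{\om i+j:j<\om\}$, $i<\om$. Let $D=\om\times I$, and call the sets
$\om\times\{\al\}$, $\al\in I$, the \emph{rows} of $D$. We identify $2^D$
and $2^I$ with $2^\om$ by recursive enumerations of $D$ and $I$.

A \emph{chain} is a set $C\subseteq D$ which is the graph of a strictly
increasing partial map from $\om$ to $I$. Singletons are chains, subsets
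of chains are chains, and a chain meets each row at most once. A set is a
chain iff all its two-element subsets are, so the chains form a compact
subset of $\mathcal P(D)=2^D$.

\begin{lemma}\label{row}
Any finite union of chains is disjoint from some row.
\end{lemma}

\begin{proof}
The range of a chain has order type at most $\om$, so it has infinite
intersection with at most one block. Hence the ranges of finitely many
chains cover only a finite part of some block.
\end{proof}

\begin{definition}\label{P}
Let $P$ be the set of all pairs $\ang{x,y}\in2^D\times2^I$ such that, for
every chain $C\in\rL$,
\[
x(n,\al)=y(\al)\quad\text{for all but finitely many }\ang{n,\al}\in C .
\]
\end{definition}

This definition has the form
$\forall C\,(C\in\rL\Rightarrow\psi(C,x,y))$, where $\psi$ is
arithmetical and ``$C\in\rL$'' is $\varSigma^1_2$. Therefore
\textbf{$P$ is a lightface $\varPi^1_2$ set.}

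One may regard $x$ as a table of guesses at the digits of $y$, eventually
correct along each constructible chain. By Lemma~\ref{row}, finitely many
chains always leave a digit of $y$ unexamined. The next lemma shows that
all of them together can still determine $y$ up to a finite error.

\begin{lemma}\label{sec}
Assume that no real is dominating over\/ $\rL$, that is,
\begin{itemize}
\item[$(*)$] for each $d\in\om^\om$ there is $h\in\om^\om\cap\rL$ such
that $d(n)\le h(n)$ for infinitely many $n$.
\end{itemize}
Then every non-empty cross-section $P_x$ is an\/ $\Eo$-class.
\end{lemma}

\begin{proof}
Clearly $P_x$ is closed under finite changes. Let $y,y'\in P_x$ and
$X=\{\al:y(\al)\ne y'(\al)\}$. We have to show that $X$ is finite.

If $S\subseteq I$ is a constructible set of order type $\om$, then its
increasing enumeration is a chain in $\rL$, and so $X\cap S$ is finite by
Definition~\ref{P}. In particular $X$ meets each block in a finite set.

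Suppose that $X$ is infinite. Then it meets infinitely many blocks, so
for each $n$ we can pick numbers $i_n\ge n$ and $d(n)$ with
$\om i_n+d(n)\in X$. Take $h\in\rL$ as in $(*)$; we may assume that $h$
is increasing. The set
\[
S=\{\om i+j: i<\om,\ j\le h(i)\}
\]
is constructible and has order type $\om$. It contains $\om i_n+d(n)$
whenever $d(n)\le h(n)$. As $i_n\ge n$, this makes $X\cap S$ infinite, a
contradiction.
\end{proof}

\section{The product of almost disjoint forcings}\label{forc}

\begin{definition}[in $\rL$]\label{Q}
Let $\dQ$ consist of all partial functions $q$ from $D$ to $\{0,1\}$ such
that $\dom q$ is a finite union of chains and $q^{-1}(1)$ is finite.
Larger functions are stronger conditions. For $\lambda\le\om_1$, let
$\dP_\lambda$ be the finite-support product of $\lambda$ copies of $\dQ$.
Let $\dP=\dP_{\om_1}$.
\end{definition}

We view conditions in $\dP_\lambda$ as partial functions on
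$\lambda\times D$. Two conditions are compatible iff they agree on their
common domain. In particular any two conditions in $\dQ$ with the same
finite set $q^{-1}(1)$ are compatible, so $\dP$ satisfies CCC by the
$\Delta$-system lemma. Consequently it preserves cardinals, and each real
in a $\dP$-generic extension has a $\dP_\lambda$-name for some
$\lambda<\om_1$.

\textbf{Fix a set $G\subseteq\dP$ generic over $\rL$}, and let
$g_\xi(n,\al)=(\bigcup G)(\xi,n,\al)$ for $\xi<\om_1$.

\begin{lemma}\label{ad}
Each $g_\xi$ is defined on all of $D$, and takes the value $1$ only
finitely often on each chain $C\in\rL$.
\end{lemma}

\begin{proof}
Any condition can be extended by zeros to one whose domain includes
$\{\xi\}\times C$. Hence $G$ contains such a condition. This proves the
second claim, and the first follows by taking $C$ to be a singleton.
\end{proof}

\begin{lemma}\label{nodom}
Statement $(*)$ holds in\/ $\rL[G]$.
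\end{lemma}

\begin{proof}
Let $\lambda<\om_1$, and let $\dot d$ be a $\dP_\lambda$-name for an
element of $\om^\om$. \textbf{We work in $\rL$}, with the forcing
$\dP_\lambda$.

A \emph{type} is a tuple $\tau=\ang{a,\xi_1,\dots,\xi_k}$, where
$a\subseteq\lambda\times D$ is finite and $\xi_1,\dots,\xi_k<\lambda$,
repetitions being allowed. Let $K_\tau$ be the compact space of all
tuples $\vec C=\ang{C_1,\dots,C_k}$ of chains for which the set
\[
Z(\vec C)=\textstyle\bigcup_{i=1}^k(\{\xi_i\}\times C_i)
\]
is disjoint from $a$. For $\vec C\in K_\tau$, let $p_\tau(\vec C)$ be the
condition equal to $1$ on $a$, equal to $0$ on $Z(\vec C)$, and undefined
elsewhere. Every condition has this form for some $\tau$ and $\vec C$.

Fix $\tau$ and $n$, and consider the sets
\[
V_N=\{\vec C\in K_\tau:\text{some }q\supseteq p_\tau(\vec C)
\text{ forces }\dot d(n)\le N\},\qquad N<\om .
\]
They increase with $N$ and cover $K_\tau$. They are also open. Indeed, if
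$q$ witnesses that $\vec C\in V_N$, then the tuples $\vec C'\in K_\tau$
for which $Z(\vec C')$ avoids the finite set $q^{-1}(1)$ form a
neighbourhood of $\vec C$. For each of them $p_\tau(\vec C')$ is
compatible with $q$, so that $\vec C'\in V_N$. By compactness,
$K_\tau=V_N$ for some $N=N(\tau,n)$.

As $\lambda$ is countable, we can list the types as $\tau_m$, $m<\om$.
Put
\[
h(n)=\max_{m\le n}N(\tau_m,n).
\]
For every $n\ge m$, any condition of the form $p_{\tau_m}(\vec C)$ has an
extension forcing $\dot d(n)\le h(n)$. Hence it is forced that
$\dot d(n)\le h(n)$ for infinitely many $n$.
\end{proof}

\begin{corollary}\label{ctble}
In\/ $\rL[G]$, every non-empty cross-section of $P$ is an\/
$\Eo$-class.\qed
\end{corollary}

\section{The extension: a row flip and Theorem \ref{Tun}}\label{ext}

In this section $P$ is the set given by Definition~\ref{P} in $\rL[G]$,
and $+$ is pointwise addition modulo $2$.

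\begin{lemma}\label{nonu}
In\/ $\rL[G]$, no ROD set uniformizes $P$.
\end{lemma}

\begin{proof}
Suppose that $U=\{\ang{x,y}:\varphi(x,y,r)\}$ uniformizes $P$ in
$\rL[G]$, where $r$ is a real and $\varphi$ is a formula with ordinal
parameters. Choose $\xi<\om_1$ such that $r$ has a $\dP_\xi$-name
$\dot r$. Define
\[
y(\al)=g_\xi(0,\al),\qquad x(n,\al)=g_\xi(n,\al)+g_\xi(0,\al),
\]
and let $\dot x,\dot y$ be the names given by these formulas. We have
$x(n,\al)=y(\al)$ iff $g_\xi(n,\al)=0$, so $\ang{x,y}\in P$ by
Lemma~\ref{ad}. By Corollary~\ref{ctble}, the point which $U$ chooses in
$P_x$ is $y+e$, where $e\in2^I$ has finitely many non-zero values. Then
$e\in\rL$, and some $p\in G$ forces $\varphi(\dot x,\dot y+e,\dot r)$.

By Lemma~\ref{row} there is $\beta\in I$ such that $\dom p$ is disjoint
from the set $R=\{\xi\}\times\om\times\{\beta\}$. For $q\in\dP$, let
$\pi(q)$ be obtained from $q$ by interchanging the values $0$ and $1$ on
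$R\cap\dom q$. Only finitely many values change, since a chain meets a
row at most once. Thus $\pi(q)\in\dP$, and $\pi\in\rL$ is an automorphism
of $\dP$. It fixes $p$ and all conditions in $\dP_\xi$.

It follows that $G'=\pi[G]$ is generic over $\rL$, that $p\in G'$, and
that $\rL[G']=\rL[G]$ and $\dot r[G']=r$. The passage from $G$ to $G'$
adds $1$ to $g_\xi$ on the whole row $\om\times\{\beta\}$. Therefore
$\dot x[G']=x$, whereas $y'=\dot y[G']$ differs from $y$ at $\beta$.
Since $p\in G'$, the formula $\varphi(x,y'+e,r)$ holds in
$\rL[G']=\rL[G]$. So $U$ contains the two distinct pairs $\ang{x,y+e}$
and $\ang{x,y'+e}$, a contradiction.
\end{proof}

By Corollary~\ref{ctble} and Lemma~\ref{nonu}, the $\varPi^1_2$ set $P$
is as required in $\rL[G]$.

\hfill$\square$ (Theorem~\ref{Tun})

\section{Supplement: a model for non-separation}\label{nonsep}

To prove Theorem~\ref{Tsep} we keep the generic three-way choice used in
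\cite{KL16}, which follows Harrington. The Jensen factors are replaced by
bounded versions of eventually different forcing. Their independence
comes from a linkedness argument of the kind used by Osuga and Kamo
\cite{OK}.

Define integers by recursion:
\[
\textstyle a_n=\sum_{m<n}b_m,\qquad c_n=2^{na_n},\qquad b_n=na_nc_n+2 .
\]
For $u\in2^\om$, let $A_u\subseteq\om$ be the set of codes of initial
segments of $u$, under a recursive bijection of $2^{<\om}$ with $\om$.
These sets are infinite and pairwise almost disjoint. A \emph{$u$-slalom}
is a sequence $S$ of sets $S(n)\subseteq b_n$ such that $|S(n)|\le c_n$
for all $n$, and $S(n)=\varnothing$ for $n\notin A_u$. Call
$w\in\prod_nb_n$ a \emph{$u$-witness} if, for each $u$-slalom $S\in\rL$,
we have $w(n)\in S(n)$ for only finitely many $n$. This is a
$\varPi^1_2$ relation between $u$ and $w$.

\begin{definition}[in $\rL$]
The forcing $\dE_u$ consists of all pairs $\ang{s,F}$, where the
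\emph{stem} $s$ is a finite sequence with $s(m)<b_m$ for $m<\lh s$, and
$F$ is a set of at most $\lh s$ many $u$-slaloms. Put
$F(m)=\bigcup_{S\in F}S(m)$. A condition $\ang{s',F'}$ extends
$\ang{s,F}$ if $s\subseteq s'$, $F\subseteq F'$, and $s'(m)\notin F(m)$
whenever $\lh s\le m<\lh s'$.
\end{definition}

\begin{lemma}[in $\rL$]\label{link}
Let $n\ge\lh s$, and let $\ang{s,F_j}\in\dE_u$ for $j<b_n$. If $F_j(m)$
does not depend on $j$ for each $m\le n$, then these conditions have
common extensions with arbitrarily long stems.
\end{lemma}

\begin{proof}
Let $F=\bigcup_jF_j$. If $\lh s\le m\le n$ then $|F(m)|\le mc_m<b_m$. If
$m>n$ then $|F(m)|\le b_nmc_m\le a_mmc_m<b_m$. So we can prolong $s$,
avoiding the sets $F(m)$, to a stem $s'$ of any sufficiently large
length. Then $\ang{s',F}$ is a common extension.
\end{proof}

In particular $\dE_u$ is $\sigma$-linked (take $n=\lh s$). It adds a
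$u$-witness, since a new slalom can be put into $F$ once the stem has
been lengthened.

\begin{definition}[in $\rL$]
For $z\in2^\om$, let $\dS_z$ be the disjoint sum of
\[
\dE_{0\we z},\qquad\dE_{1\we z},\qquad\dE_{0\we z}\times\dE_{1\we z},
\]
with a weakest element added. Thus a generic set chooses one summand and
is generic for it. Let $\dS$ be the finite-support product of all
$\dS_z$. We view $p\in\dS$ as a finite function $u\mapsto p(u)\in\dE_u$.
\end{definition}

The factors are $\sigma$-linked, so $\dS$ satisfies CCC and every real in
the extension has a name in a countable subproduct. Let $H\subseteq\dS$
be any set generic over $\rL$, and put $\Xi_H=\bigcup_{p\in H}\dom p$.
For each $z\in2^\om\cap\rL$, at least one of $0\we z$, $1\we z$ belongs
to $\Xi_H$.

\begin{lemma}\label{wit}
Let $u\in2^\om\cap\rL$. Then\/ $\rL[H]$ contains a $u$-witness iff
$u\in\Xi_H$.
\end{lemma}

\begin{proof}
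If $u\in\Xi_H$ then $H$ induces an $\dE_u$-generic set, and hence a
$u$-witness. Suppose that $u=i\we z\notin\Xi_H$. Take $p_0\in H$ which
chooses a summand of $\dS_z$, so that no extension of $p_0$ has $u$ in
its domain. Let $\dot w$ be a name for an element of $\prod_nb_n$, in a
countable subproduct containing $p_0$. \textbf{We work in $\rL$}, in this
subproduct and below $p_0$.

The \emph{type} of $p$ is now the function sending each $v\in\dom p$ to
the stem of $p(v)$. There are countably many types $\tau$. Choose
pairwise disjoint infinite sets $B_\tau\subseteq A_u$. After deleting
finitely many elements from each $B_\tau$, we may assume that every
$n\in B_\tau$ exceeds $|\dom\tau|$ and the lengths of all stems in
$\tau$, and that $n\notin A_v$ for $v\in\dom\tau$.

Given $n\in B_\tau$, classify the conditions of type $\tau$ according to
the sets $F(m)$, $m<n$, at all their coordinates. There are at most
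$2^{na_n}=c_n$ classes. All the sets $F(n)$ are empty, so by
Lemma~\ref{link} any $b_n$ members of one class have a common extension.
Hence for each class there is $j<b_n$ such that no member of the class
forces $\dot w(n)\ne j$. Let $S(n)$ consist of one such $j$ for each
class. Put $S(n)=\varnothing$ for $n\notin\bigcup_\tau B_\tau$.

Then $S$ is a $u$-slalom. For every $n\in B_\tau$, each condition of type
$\tau$ has an extension forcing $\dot w(n)\in S(n)$. So $p_0$ forces that
this happens infinitely often, and $\dot w[H]$ is not a $u$-witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsep}]
In $\rL[H]$, let
\[
X_i=\{z\in2^\om\cap\rL:\text{there is no $(i\we z)$-witness}\},
\qquad i=0,1 .
\]
These sets are $\varPi^1_3$, and they are disjoint by Lemma~\ref{wit}.
Suppose that $X_i\subseteq Y_i=\{z:\varphi_i(z,r)\}$ for $i=0,1$, where
$\varphi_0,\varphi_1$ are $\varSigma^1_3$ formulas and $r$ is a real. Fix
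a name $\dot r$ for $r$ in a countable subproduct, and a condition
$p\in H$ forcing both inclusions. By genericity there is a factor
$\dS_z$, involved neither in $\dot r$ nor in $p$, at which $H$ chooses
the third summand.

Let $H_i$ result from $H$ by deleting the coordinate $i\we z$ from all
conditions. By the product theorem, $H_i$ is $\dS$-generic over $\rL$,
with the summand $\dE_{(1-i)\we z}$ chosen at $z$. Moreover $p\in H_i$
and $\dot r[H_i]=r$. Lemma~\ref{wit}, applied to $H_i$, shows that $z$
satisfies the definition of $X_i$ in $\rL[H_i]$. Hence $\varphi_i(z,r)$
holds in $\rL[H_i]$. By Shoenfield's theorem $\varSigma^1_3$ statements
pass upwards from inner models, so $\varphi_i(z,r)$ holds in $\rL[H]$,
for both values of $i$. Thus $z\in Y_0\cap Y_1$.
\end{proof}

\end{document}
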